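\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cu}{\mathrm{C}^u}
\newcommand{\Zu}{\mathscr{Z}^u}
\newcommand{\Ch}{\mathscr{C}^u}
\newcommand{\cst}{\ifmmode\mathrm{C}^*\else$\mathrm{C}^*$\fi}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{corollary}[theorem]{Corollary}
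\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Averaging and the density of characters on compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1987 Woronowicz asked whether the characters of a compact matrix quantum group span a dense subspace of the algebra of cocommutative elements. We show that the answer is negative for the universal \cst-algebra, already in Kac type. The counter-examples are obtained by two-sided averaging over a group with property (T).

In the other direction, we prove that the answer is positive whenever the dual has Kirchberg's factorisation property. For a circle of mutually monoidally equivalent quantum groups built from $\SL(3,\ZZ)$, density holds exactly at the roots of unity.
\end{abstract}

\maketitle

\section{Introduction}

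Every continuous class function on a compact group is a uniform limit of linear combinations of characters. In the paper founding the theory of compact matrix quantum groups, Woronowicz asked whether this persists in the quantum setting \cite[Section 5]{Wor}. The role of class functions is played here by the cocommutative elements, that is, those $x$ with $\Delta(x)=\Delta^{\op}(x)$. Inside the Hopf algebra of matrix coefficients these are precisely the linear combinations of characters, and the question is whether the same is true, up to norm closure, in the ambient \cst-algebra. The algebra generated by the characters has since become a basic tool in the study of central states and central approximation properties \cite{Brannan, CFK, DFY, PV}, and in the theory of quantum hypergroups \cite{ASV}.

The known positive results concern reduced algebras. Lemeux settled the case of Kac type quantum groups with faithful Haar state \cite{Lemeux}. Alaghmandan and Crann proved that the characters of any compact quantum group span a weak$^*$-dense subspace of the cocommutative part of its von Neumann algebra, and gave a partial answer to Woronowicz's question, again for the reduced \cst-algebra \cite{AC}. In that setting an element is determined by its Fourier coefficients. This fails in the universal \cst-algebra as soon as the quantum group is not coamenable, and to our knowledge the question has remained open there, even in Kac type.

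We show that the answer is no. There are compact matrix quantum groups $\GG$ of Kac type such that $\Cu(\GG)$ contains a cocommutative element of norm one at distance one from the span of the characters. In fact, every group with property (T) which contains an element of infinite order gives rise to such examples, and the closed span of the characters can have infinite codimension among the cocommutative elements. In a second class of examples the offending element is a minimal central projection.

We also locate the source of the failure. In Kac type, the closed span of the characters consists exactly of the elements which are cocommutative with respect to the \emph{maximal} tensor product. It follows that Woronowicz's question has a positive answer if the dual of $\GG$ has Kirchberg's factorisation property, which covers the universal \cst-algebras of $O_N^+$, $U_N^+$ and $S_N^+$ for $N\geq 4$. For a family $(\GG_z)_{z\in\TT}$ constructed from $\SL(3,\ZZ)$ this condition is also necessary, and it holds if and only if $z$ is a root of unity. All members of the family are monoidally equivalent, so density of characters cannot be read off from the representation category.

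Our approach comes from the work of Daws, Krajczok and Voigt on two-sided averaging over compact quantum subgroups \cite{DKV}. They show that on the dual side this averaging is the compression by a projection. For the compact subgroup $\GG$ of the Drinfeld double of $\wh\GG$, they identify the compression with a map $\mathfrak Q=\Delta^\sharp\circ\Delta^{\op}$, which they use to study the centre of the Fourier algebra. We use both ingredients. The positive results follow by lifting the factorisation of $\mathfrak Q$ to the universal level. For the counter-examples we carry out the two-sided averaging over a subgroup which is not compact but has property (T), so that the Kazhdan projection takes the place of the Haar integral. The idea that property (T) separates tensor norms, by way of Hilbert--Schmidt intertwiners, is due to Wassermann \cite{Wassermann} and Kirchberg \cite{Kirchberg}. Kazhdan projections were used to construct exotic quantum group norms by Kyed and So{\l}tan \cite{KS}.

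The paper is structured as follows. Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:universal} we lift the map $\mathfrak Q$ and prove the positive results. Section~\ref{sec:kazhdan} shows how averaging over a group with property (T) produces cocommutative elements. In Section~\ref{sec:examples} we construct the counter-examples and determine how the first family depends on its parameter.

Finally, a word on notation. The symbols $\odot$, $\otimes$ and $\otimes_{\max}$ stand for the algebraic, the minimal and the maximal tensor product, and $\otimes$ is also used for Hilbert spaces. If $\Delta$ is a map into a tensor square, then $\Delta^{\op}$ is its composition with the flip. The full \cst-algebra of a discrete group $\Lambda$ is denoted by $\cst(\Lambda)$.

\section{Preliminaries}\label{sec:prelim}

Our references are \cite{NT} for compact quantum groups and \cite{BHV} for property (T).

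Let $\GG$ be a compact quantum group. For $\alpha\in\Irr(\GG)$ we fix a unitary representative $U^\alpha=[U^\alpha_{i,j}]$, with character $\chi_\alpha=\sum_iU^\alpha_{i,i}$. The coefficients $U^\alpha_{i,j}$ form a basis of the Hopf $*$-algebra $\Pol(\GG)$, and
\[
\Delta(U^\alpha_{i,j})=\sum_kU^\alpha_{i,k}\otimes U^\alpha_{k,j},\qquad S(U^\alpha_{i,j})=(U^\alpha_{j,i})^*.
\]
One calls $\GG$ a compact \emph{matrix} quantum group if $\Pol(\GG)$ is finitely generated. The enveloping \cst-algebra of $\Pol(\GG)$ is denoted by $\Cu(\GG)$. The comultiplication extends to unital $*$-homomorphisms
\[
\Delta\colon\Cu(\GG)\to\Cu(\GG)\otimes\Cu(\GG),\qquad
\Delta_{\max}\colon\Cu(\GG)\to\Cu(\GG)\otimes_{\max}\Cu(\GG).
\]
Both are injective, because the counit is bounded on $\Cu(\GG)$.

\begin{definition}
We write $\Ch(\GG)\subseteq\Cu(\GG)$ for the closed linear span of the characters, and
\[
\Zu(\GG)=\{x\in\Cu(\GG)\mid\Delta(x)=\Delta^{\op}(x)\}
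\]
for the set of cocommutative elements. We say that $\GG$ has \emph{dense characters} if $\Ch(\GG)=\Zu(\GG)$.
\end{definition}

Both spaces are unital \cst-subalgebras, and $\Ch(\GG)\subseteq\Zu(\GG)$. For the universal \cst-algebra, Woronowicz's question is whether every compact matrix quantum group has dense characters.

Assume that $\GG$ is of \emph{Kac type}, that is, the Haar state $h$ is a trace. Then $S$ is a $*$-preserving anti-automorphism, and the orthogonality relations read
\begin{equation}\label{eq:orth}
h\bigl(U^\alpha_{i,j}(U^\beta_{k,l})^*\bigr)=\frac{\delta_{\alpha,\beta}\,\delta_{i,k}\,\delta_{j,l}}{\dim(\alpha)}.
\end{equation}
Left multiplication by $a$ and right multiplication by $S(b)$ define commuting $*$-representations of $\Pol(\GG)$ on the GNS space of $h$. Hence there is a state $\mu_\GG$ on $\Cu(\GG)\otimes_{\max}\Cu(\GG)$ with
\[
\mu_\GG(a\otimes b)=h(aS(b))\qquad(a,b\in\Pol(\GG)).
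\]

\begin{definition}[\cite{Kirchberg, BW}]
The dual $\wh\GG$ has the \emph{factorisation property} if $\mu_\GG$ factors through $\Cu(\GG)\otimes\Cu(\GG)$.
\end{definition}

We will verify this property by means of the following standard observation.

\begin{lemma}\label{lem:approx}
Let $\GG$ and $\HH_m$, $m\in\mathbb N$, be compact quantum groups of Kac type, with $\Cu(\HH_m)$ nuclear. Suppose that there are Hopf $*$-algebra homomorphisms $\pi_m\colon\Pol(\GG)\to\Pol(\HH_m)$ such that $h_{\HH_m}\circ\pi_m\to h_\GG$ pointwise. Then $\wh\GG$ has the factorisation property.
\end{lemma}

\begin{proof}
By nuclearity, $\mu_{\HH_m}\circ(\pi_m\otimes\pi_m)$ is a state on $\Cu(\GG)\otimes\Cu(\GG)$. Since $\pi_m$ intertwines the antipodes, its value at $a\otimes b$ is $h_{\HH_m}(\pi_m(aS(b)))$. These states therefore converge to $\mu_\GG$ on $\Pol(\GG)\odot\Pol(\GG)$, so that $\mu_\GG$ is contractive for the minimal norm.
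\end{proof}

Next we recall crossed products \cite{SWang}. Let a discrete group $\Lambda$ act on a compact group $K$ by continuous automorphisms $\alpha_g$. There is a compact quantum group $\GG$ with
\[
\Pol(\GG)=\Pol(K)\rtimes\Lambda,\qquad \lambda_gf\lambda_g^*=f\circ\alpha_{g^{-1}},\qquad \Delta(\lambda_g)=\lambda_g\otimes\lambda_g,
\]
whose comultiplication restricts to the usual one on $\Pol(K)$. The algebra $\Cu(\GG)$ is the full crossed product $\mathrm C(K)\rtimes\Lambda$. The Haar state is the trace $f\lambda_g\mapsto\delta_{g,e}\int_Kf$. The irreducible representations are the matrices $[\pi_{i,j}\lambda_g]$ with $\pi\in\Irr(K)$ and $g\in\Lambda$, so the irreducible characters are the elements $\chi_\pi\lambda_g$.

Finally, let $\Lambda$ be a discrete group with property (T). Then $\Lambda$ is finitely generated, and $\cst(\Lambda)$ contains the \emph{Kazhdan projection} $p$, which acts in every unitary representation as the orthogonal projection onto the invariant vectors \cite{AW}. For $s\in\Lambda$ we put
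\[
\Omega(s)=\{\omega\in\TT\mid\omega\text{ is an eigenvalue of $\rho(s)$ for a finite-dimensional unitary representation $\rho$ of }\Lambda\}.
\]
Taking tensor products and conjugates shows that $\Omega(s)$ is a subgroup of $\TT$. It is countable, since $\Lambda$ has only finitely many classes of irreducible unitary representations in each finite dimension \cite{PWang}.

\section{Averaging at the universal level}\label{sec:universal}

Throughout this section $\GG$ is of Kac type, and we abbreviate $A=\Cu(\GG)$.

In \cite[Section 8.1]{DKV}, averaging over the compact subgroup of the Drinfeld double is expressed through the map $\mathfrak Q=\Delta^\sharp\circ\Delta^{\op}$ on $\mathrm L^\infty(\GG)$. In Kac type, $\Delta^\sharp$ is the left inverse of the comultiplication given by the trace-preserving conditional expectation, see \cite{KR, Brannan}. We need a version of $\Delta^\sharp$ for $A$. Let $E$ be the composition
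\[
A\otimes_{\max}A\xrightarrow{\ \Delta_{\max}\otimes\id\ }A\otimes_{\max}A\otimes_{\max}A\longrightarrow A\otimes(A\otimes_{\max}A)\xrightarrow{\ \id\otimes\mu_\GG\ }A,
\]
where the middle arrow is the canonical quotient map. This is a unital completely positive map. By \eqref{eq:orth},
\begin{equation}\label{eq:E}
E(U^\alpha_{i,j}\otimes U^\beta_{k,l})=\sum_mU^\alpha_{i,m}\,h\bigl(U^\alpha_{m,j}(U^\beta_{l,k})^*\bigr)=\frac{\delta_{\alpha,\beta}\,\delta_{j,k}}{\dim(\alpha)}\,U^\alpha_{i,l}.
\end{equation}
We define the \emph{averaging map} $\mathfrak Q^u=E\circ\Delta_{\max}^{\op}\colon A\to A$. This map is familiar from the study of central states, compare \cite{CFK}. What matters for us is the tensor norm through which it factors.

\begin{proposition}\label{prop:max}
We have $E\circ\Delta_{\max}=\id$, and $\mathfrak Q^u$ is a conditional expectation onto $\Ch(\GG)$. Moreover,
\[
\Ch(\GG)=\{x\in A\mid\Delta_{\max}(x)=\Delta_{\max}^{\op}(x)\}.
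\]
\end{proposition}

\begin{proof}
Formula \eqref{eq:E} gives
\[
E(\Delta_{\max}(U^\alpha_{i,j}))=\sum_kE(U^\alpha_{i,k}\otimes U^\alpha_{k,j})=U^\alpha_{i,j},\qquad
\mathfrak Q^u(U^\alpha_{i,j})=\sum_kE(U^\alpha_{k,j}\otimes U^\alpha_{i,k})=\frac{\delta_{i,j}}{\dim(\alpha)}\chi_\alpha.
\]
By continuity, $E\circ\Delta_{\max}=\id$, and $\mathfrak Q^u$ is a unital completely positive projection onto $\Ch(\GG)$. In particular,
\begin{equation}\label{eq:diff}
x-\mathfrak Q^u(x)=E\bigl(\Delta_{\max}(x)-\Delta_{\max}^{\op}(x)\bigr)\qquad(x\in A).
\end{equation}
So $\Delta_{\max}(x)=\Delta^{\op}_{\max}(x)$ implies $x=\mathfrak Q^u(x)\in\Ch(\GG)$. Conversely, $\Delta_{\max}$ and $\Delta_{\max}^{\op}$ agree on characters, and hence on $\Ch(\GG)$.
\end{proof}

\begin{theorem}\label{thm:positive}
Let $\GG$ be a compact quantum group of Kac type whose dual has the factorisation property. Then
\[
\dist(x,\Ch(\GG))\leq\|\Delta(x)-\Delta^{\op}(x)\|\qquad(x\in\Cu(\GG)).
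\]
In particular, $\GG$ has dense characters.
\end{theorem}

\begin{proof}
By assumption $\mu_\GG$ is a state on $A\otimes A$. Thus $E$ factors through the contraction $(\id\otimes\mu_\GG)(\Delta\otimes\id)\colon A\otimes A\to A$, and the claim follows from \eqref{eq:diff}.
\end{proof}

\begin{corollary}
For $N\geq4$, the quantum groups $O_N^+$, $U_N^+$ and $S_N^+$ have dense characters.
\end{corollary}

\begin{proof}
The duals of $O_N^+$ and $U_N^+$ have the factorisation property by \cite{BW}. The dual of $S_N^+$ is residually finite \cite{BCF}, which implies the factorisation property \cite{BBCW}.
\end{proof}

\section{Averaging over groups with property (T)}\label{sec:kazhdan}

By Proposition~\ref{prop:max}, a counter-example of Kac type must distinguish between the two tensor norms. In this section we describe a way of producing elements whose cocommutativity relies on the minimal norm. We start with a well-known fact.

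\begin{lemma}\label{lem:HS}
Let $\rho$ be a unitary representation of a group $\Lambda$ on a Hilbert space $\mathsf H$, and let $\mathsf H_f$ be the closed span of the finite-dimensional invariant subspaces. Every vector in $\mathsf H\otimes\mathsf H$ which is fixed by all the operators $\rho(g)\otimes\rho(g)$ lies in $\mathsf H_f\otimes\mathsf H$.
\end{lemma}

\begin{proof}
Such a vector $\xi$ corresponds to a Hilbert--Schmidt operator $T\colon\overline{\mathsf H}\to\mathsf H$ with $\rho(g)T=T\overline{\rho}(g)$ for all $g$. The compact operator $TT^*$ commutes with $\rho$. Its eigenspaces for nonzero eigenvalues are therefore finite-dimensional and invariant, and they span the closure of the range of $T$. Hence $T$ takes values in $\mathsf H_f$, which means that $\xi\in\mathsf H_f\otimes\mathsf H$.
\end{proof}

Let $\GG$ be a compact quantum group and $\Lambda$ a group with property (T). Suppose that $g\mapsto\lambda_g$ is a homomorphism from $\Lambda$ to the unitary group of $\Pol(\GG)$, with $\Delta(\lambda_g)=\lambda_g\otimes\lambda_g$. We keep the notation $p$ for the image of the Kazhdan projection in $\Cu(\GG)$, and define
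\[
\Xi\colon\Cu(\GG)\to\Cu(\GG),\qquad\Xi(x)=pxp.
\]
The adjoint of $\Xi$ projects the Fourier--Stieltjes algebra $\Cu(\GG)^*$ of $\wh\GG$ onto the functionals which are invariant under left and right multiplication by all $\lambda_g$. If $\Lambda$ is a finite subgroup of $\wh\GG$, this is the averaging map of \cite[Section 5]{DKV}. If $\Lambda$ is infinite, property (T) ensures that the two-sided average still makes sense, provided that one works at the universal level.

\begin{proposition}\label{prop:kazhdan}
Let $s\in\Lambda$, and let $[U_{i,j}]$ be a finite-dimensional unitary representation of $\GG$ such that
\[
\lambda_sU_{i,j}\lambda_s^*=\omega_{i,j}U_{i,j}
\]
for scalars $\omega_{i,j}\in\TT$. If $\omega_{i,j}\notin\Omega(s)$ whenever $i\neq j$, then $\Xi(U_{i,i})\in\Zu(\GG)$ for every $i$.
\end{proposition}

\begin{proof}
Represent $\Cu(\GG)$ faithfully and unitally on a Hilbert space $\mathsf H$. Then $\Cu(\GG)\otimes\Cu(\GG)$ acts faithfully on $\mathsf H\otimes\mathsf H$; this is where we use the minimal norm. The operator $P=\Delta(p)$ is the projection onto the vectors fixed by all $\lambda_g\otimes\lambda_g$. In particular it is invariant under the flip.

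Let $\mathsf H_0$ be the closed span of the eigenvectors of $\lambda_s$ with eigenvalue in $\Omega(s)$. Diagonalising $\lambda_s$ on each finite-dimensional $\Lambda$-invariant subspace shows that $\mathsf H_f\subseteq\mathsf H_0$. By Lemma~\ref{lem:HS}, the range of $P$ is contained in $\mathsf H_0\otimes\mathsf H$.

Let $k\neq i$, and let $\xi\in\mathsf H$ satisfy $\lambda_s\xi=\omega\xi$ with $\omega\in\Omega(s)$. Then $\lambda_sU_{i,k}\xi=\omega_{i,k}\omega\,U_{i,k}\xi$. Since $\Omega(s)$ is a group, $\omega_{i,k}\omega\notin\Omega(s)$. Eigenspaces of a unitary for different eigenvalues are orthogonal, so $U_{i,k}\mathsf H_0\perp\mathsf H_0$. Consequently $P(U_{i,k}\otimes U_{k,i})P=0$ for $k\neq i$, and we obtain
\[
\Delta(pU_{i,i}p)=\sum_kP(U_{i,k}\otimes U_{k,i})P=P(U_{i,i}\otimes U_{i,i})P.
\]
The right-hand side is invariant under the flip.
\end{proof}

\section{Counter-examples}\label{sec:examples}

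\subsection{Twisted wreath products}

Let $\Lambda$ be a group with property (T), let $s\in\Lambda$ have infinite order, and put $X=\Lambda/\langle s\rangle$. For $w\in\TT$ we write $t_w=\diag(w,\overline w)\in\SU(2)$. Given $z\in\TT$, consider the compact group
\[
K_z=\{k\colon\Lambda\to\SU(2)\mid k(gs)=t_z^{-1}k(g)t_z\text{ for all }g\in\Lambda\}
\]
with pointwise multiplication and the product topology. Restriction to a set of coset representatives is an isomorphism $K_z\cong\SU(2)^X$. The group $\Lambda$ acts on $K_z$ by $\alpha_g(k)(g')=k(g^{-1}g')$. We denote the resulting crossed product quantum group by $\GG_z$, so that
\[
\Cu(\GG_z)=\mathrm C(K_z)\rtimes\Lambda.
\]

For $n\geq0$ let $\pi_n$ be the irreducible representation of $\SU(2)$ of dimension $n+1$, written in an orthonormal basis with $\pi_n(t_w)=\diag(w^n,w^{n-2},\dots,w^{-n})$. The functions
\[
u^n_{i,j}(k)=\pi_n(k(e))_{i,j}\qquad(0\leq i,j\leq n)
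\]
are the coefficients of a unitary representation of $\GG_z$. We have $(\lambda_gu^n_{i,j}\lambda_g^*)(k)=\pi_n(k(g))_{i,j}$. Taking $g=s$ gives
\begin{equation}\label{eq:eigen}
\lambda_su^n_{i,j}\lambda_s^*=z^{2(i-j)}u^n_{i,j}.
\end{equation}
It also follows that $\Pol(\GG_z)$ is generated as a $*$-algebra by the four elements $u^1_{i,j}$ and finitely many $\lambda_g$. Hence $\GG_z$ is a compact matrix quantum group of Kac type.

We can now answer Woronowicz's question.

\begin{theorem}\label{thm:main}
Let $\Lambda$, $s$ and $\GG_z$ be as above.
\begin{enumerate}
\item[1)] If $z^2\notin\Omega(s)$, then $\Zu(\GG_z)$ contains a self-adjoint element $x$ with
\[
\|x\|=\dist(x,\Ch(\GG_z))=1.
\]
In particular, $\GG_z$ does not have dense characters.
\item[2)] If $z^{2n}\notin\Omega(s)$ for all $n\geq1$, then $\Ch(\GG_z)$ has infinite codimension in $\Zu(\GG_z)$.
\end{enumerate}
The assumptions in 1) and 2) hold for all but countably many $z\in\TT$.
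\end{theorem}

\begin{proof}
For $w\in\TT$ the constant function $k_w\equiv t_w$ belongs to $K_z$, because $t_w$ commutes with $t_z$. It is fixed by $\Lambda$. So there is a $*$-homomorphism
\[
r\colon\Cu(\GG_z)\to\mathrm C(\TT),\qquad r(f\lambda_g)(w)=f(k_w).
\]
Since $r(\lambda_g)=\I$ for all $g$, we have $r(p)=\I$, and therefore
\begin{equation}\label{eq:r}
r(\Xi(u^n_{0,0}))(w)=w^n\qquad(w\in\TT).
\end{equation}

The matrices $t_w$ and $t_{\overline w}$ are conjugate in $\SU(2)$. Using the isomorphism $K_z\cong\SU(2)^X$, we see that $k_w$ and $k_{\overline w}$ are conjugate in $K_z$. Every irreducible character of $\GG_z$ has the form $\chi_\pi\lambda_g$, where $\chi_\pi$ is a class function on $K_z$. By linearity and continuity we conclude that
\begin{equation}\label{eq:sym}
r(y)(w)=r(y)(\overline w)\qquad(y\in\Ch(\GG_z),\ w\in\TT).
\end{equation}

1) By \eqref{eq:eigen}, Proposition~\ref{prop:kazhdan} applies to $[u^1_{i,j}]$. Thus $\Xi(u^1_{0,0})$ is cocommutative, and so is its imaginary part $x$. We have $\|x\|\leq1$, and $r(x)(w)=\operatorname{Im}(w)$ by \eqref{eq:r}. For any $y\in\Ch(\GG_z)$, equation \eqref{eq:sym} yields
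\[
2=r(x-y)(i)-r(x-y)(-i)\leq2\|x-y\|.
\]
Hence $1\leq\dist(x,\Ch(\GG_z))\leq\|x\|\leq1$.

2) In this case Proposition~\ref{prop:kazhdan} applies to $[u^n_{i,j}]$ for every $n\geq1$, so that $\Xi(u^n_{0,0})\in\Zu(\GG_z)$. No nontrivial linear combination of the functions $w\mapsto w^n$, $n\geq1$, is invariant under $w\mapsto\overline w$. By \eqref{eq:r} and \eqref{eq:sym}, the elements $\Xi(u^n_{0,0})$ are linearly independent modulo $\Ch(\GG_z)$.

The last assertion holds because $\Omega(s)$ is countable.
\end{proof}

\begin{remark}
Since $\Lambda$ is infinite, $p$ vanishes in the regular representation. The elements constructed above therefore lie in the kernel of the map onto the reduced \cst-algebra, and there is no conflict with \cite{AC, Lemeux}.

The products $\GG_z\times\SU_q(2)$, $0<q<1$, give counter-examples which are not of Kac type. Indeed, $x\otimes\I$ is cocommutative, and slicing with the counit of $\SU_q(2)$ maps $x\otimes\I$ to $x$ and characters to multiples of characters.
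\end{remark}

\begin{remark}
The density results for central Fourier algebras in \cite[Section 8.3]{DKV} hold under the central approximation property. This assumption does not help with the present problem. Take for $\Lambda$ a torsion-free cocompact lattice in $\operatorname{Sp}(2,1)$, which has property (T) and is weakly amenable \cite{CH}. Then $\mathrm L^\infty(\GG_z)=\mathrm L^\infty(K_z)\rtimes\Lambda$ has the weak$^*$ operator approximation property \cite{HK}. As $\GG_z$ is of Kac type, its dual has the approximation property \cite{KR}, and hence also the central one \cite{DKV2}.
\end{remark}

\subsection{Dependence on the parameter}

We first check that the parameter $z$ is invisible to the representation category. For monoidal equivalence we refer to \cite[Section 2.3]{NT}.

\begin{proposition}\label{prop:monoidal}
For fixed $\Lambda$ and $s$, the quantum groups $\GG_z$, $z\in\TT$, are mutually monoidally equivalent.
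\end{proposition}

\begin{proof}
Choose representatives $\gamma_y\in\Lambda$ of the cosets $y\in X$, and use them to identify every $K_z$ with $K=\SU(2)^X$. Define $\nu(g,y)\in\ZZ$ by $g^{-1}\gamma_y=\gamma_{g^{-1}y}\,s^{-\nu(g,y)}$. Then $\nu(gg',y)=\nu(g,y)+\nu(g',g^{-1}y)$. Let $\beta_g(k)_y=k_{g^{-1}y}$ be the shift action on $K$, and put $c_g=(t_z^{\nu(g,y)})_{y\in X}\in K$. The action defining $\GG_1$ is $\beta$. The action $\alpha$ defining $\GG_z$ satisfies
\begin{equation}\label{eq:cocycle}
\alpha_g=\Ad(c_g)\circ\beta_g,\qquad c_{gg'}=c_g\,\beta_g(c_{g'}).
\end{equation}

Both $\Rep(\GG_1)$ and $\Rep(\GG_z)$ consist of finite direct sums of objects $(\pi,g)=[\pi_{i,j}\lambda_g]$, where $\pi$ is a finite-dimensional unitary representation of $K$ and $g\in\Lambda$. In both categories, the morphisms $(\pi,g)\to(\pi',g')$ are the $K$-intertwiners if $g=g'$, and zero otherwise. The two tensor products are
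\[
(\pi,g)\otimes_1(\pi',g')=(\pi\otimes(\pi'\circ\beta_{g^{-1}}),gg'),\qquad
(\pi,g)\otimes_z(\pi',g')=(\pi\otimes(\pi'\circ\alpha_{g^{-1}}),gg').
\]
By \eqref{eq:cocycle}, the operator $\I\otimes\pi'(c_{g^{-1}})$ is a natural unitary morphism from the first of these objects to the second. It is the identity if one of the two factors is the unit object. For three objects $(\pi,g)$, $(\pi',g')$, $(\pi'',g'')$, the two sides of the associativity condition are
\[
\I\otimes\pi'(c_{g^{-1}})\otimes\pi''(c_{(gg')^{-1}})\quad\text{and}\quad
\I\otimes\pi'(c_{g^{-1}})\otimes\pi''\bigl(c_{g'^{-1}}\,\beta_{g'^{-1}}(c_{g^{-1}})\bigr).
\]
They agree by \eqref{eq:cocycle}. So these morphisms turn the identity functor into a unitary monoidal equivalence.
\end{proof}

For a suitable choice of $\Lambda$, Theorems~\ref{thm:positive} and~\ref{thm:main} together decide the question for every value of the parameter. We write $e_{ij}$ for the elementary matrices in $\SL(3,\ZZ)$, and recall that this group has property (T).

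\begin{theorem}\label{thm:sl3}
Let $\Lambda=\SL(3,\ZZ)$ and $s=e_{12}$. For $z\in\TT$ the following are equivalent:
\begin{enumerate}
\item[1)] $\GG_z$ has dense characters;
\item[2)] the dual of $\GG_z$ has the factorisation property;
\item[3)] $z$ is a root of unity.
\end{enumerate}
If these conditions fail, then $\Ch(\GG_z)$ has infinite codimension in $\Zu(\GG_z)$.
\end{theorem}

\begin{proof}
$2)\Rightarrow1)$ is Theorem~\ref{thm:positive}.

$1)\Rightarrow3)$ The element $s$ is the commutator of $e_{13}$ and $e_{32}$, and commutes with both. Let $\rho$ be a finite-dimensional unitary representation of $\Lambda$, and let $V\neq0$ be the eigenspace of $\rho(s)$ for an eigenvalue $\omega$. Then $V$ is invariant under $\rho(e_{13})$ and $\rho(e_{32})$, and taking determinants on $V$ gives $\omega^{\dim(V)}=1$. Thus $\Omega(s)$ consists of roots of unity. If $z$ is not a root of unity, both parts of Theorem~\ref{thm:main} apply. This proves the implication, and also the last assertion.

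$3)\Rightarrow2)$ Let $z^d=1$ with $d\geq1$, and let $m$ run through the positive multiples of $d$. Write $g\mapsto[g]$ for reduction modulo $m$, and $\Lambda_m$ for its image, which is a finite group. Let $L_m\subseteq K_z$ be the closed $\Lambda$-invariant subgroup of those functions which factor through $\Lambda_m$. The element $[s]$ has order $m$, and $t_z^m=\I$. Hence restriction to coset representatives is an isomorphism
\begin{equation}\label{eq:Lm}
L_m\cong\SU(2)^{\Lambda_m/\langle[s]\rangle}.
\end{equation}
The action of $\Lambda$ on $L_m$ factors through $\Lambda_m$. Let $\HH_m$ be the corresponding crossed product quantum group. The algebra $\Cu(\HH_m)=\mathrm C(L_m)\rtimes\Lambda_m$ is nuclear, and $f\lambda_g\mapsto f|_{L_m}\lambda_{[g]}$ defines a Hopf $*$-algebra homomorphism $\Pol(\GG_z)\to\Pol(\HH_m)$. The Haar state of $\HH_m$ pulls back to
\[
h_m(f\lambda_g)=\delta_{[g],[e]}\int_{L_m}f.
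\]

Fix $g\in\Lambda$ and $f\in\Pol(K_z)$. Clearly $\delta_{[g],[e]}=\delta_{g,e}$ for large $m$. The function $f$ depends only on finitely many values $k(g_1),\dots,k(g_l)$, where the $g_a$ lie in distinct cosets of $\langle s\rangle$. For $a\neq b$, the matrix $g_a^{-1}g_b$ differs from the identity in some entry other than the $(1,2)$ entry, and this remains true modulo $m$ for large $m$. So the cosets $[g_a]\langle[s]\rangle$ are distinct for large $m$. By \eqref{eq:Lm}, the homomorphism $k\mapsto(k(g_1),\dots,k(g_l))$ then maps $L_m$ onto $\SU(2)^l$, as it does $K_z$. Surjective homomorphisms of compact groups preserve Haar measure, so $\int_{L_m}f=\int_{K_z}f$.

We have shown that $h_m\to h$ pointwise on $\Pol(\GG_z)$, and Lemma~\ref{lem:approx} completes the proof.
\end{proof}

Combining this with Proposition~\ref{prop:monoidal} gives the following.

\begin{corollary}
Among compact matrix quantum groups of Kac type, neither density of characters nor the factorisation property of the dual is invariant under monoidal equivalence.
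\end{corollary}

\subsection{A cocommutative projection}

Our second construction stays very close to duals of groups. Let $\Lambda_0$ be an infinite group with property (T) all of whose finite-dimensional unitary representations are trivial. One can take an infinite simple group with property (T) from \cite{CR}, because finitely generated linear groups are residually finite. The group $\Lambda=\Lambda_0\times\Lambda_0$ has the same properties. Let $\theta$ be its flip automorphism.

Let $\delta_0,\delta_1$ be the minimal projections of $\mathrm C(\ZZ/2)$. The semidirect product $\GG=\wh\Lambda\rtimes\ZZ/2$ is given by the $*$-algebra $\Pol(\GG)=\CC[\Lambda]\odot\mathrm C(\ZZ/2)$, with
\begin{equation}\label{eq:semi}
\Delta(\lambda_g\delta_a)=\sum_{b+c=a}\lambda_g\delta_b\otimes\lambda_{\theta^b(g)}\delta_c\qquad(g\in\Lambda,\ a\in\ZZ/2).
\end{equation}
The matrices
\[
\begin{pmatrix}\lambda_g\delta_0&\lambda_g\delta_1\\ \lambda_{\theta(g)}\delta_1&\lambda_{\theta(g)}\delta_0\end{pmatrix}\qquad(g\in\Lambda)
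\]
are unitary representations whose coefficients span $\Pol(\GG)$, and finitely many of them generate it as a $*$-algebra. The Haar state is the trace $\lambda_g\delta_a\mapsto\frac12\delta_{g,e}$. So $\GG$ is a compact matrix quantum group of Kac type, and $\Cu(\GG)=\cst(\Lambda)\otimes\mathrm C(\ZZ/2)$.

\begin{theorem}\label{thm:projection}
Let $p\in\cst(\Lambda)$ be the Kazhdan projection. Then $p\delta_1$ is a minimal central projection in $\Cu(\GG)$. It is cocommutative, and $\dist(p\delta_1,\Ch(\GG))\geq\frac12$.
\end{theorem}

\begin{proof}
The first claim holds because $\lambda_gp=p\lambda_g=p$ for all $g$.

In any unitary representation of $\Lambda$ on $\mathsf H$, the space $\mathsf H_f$ is the space of invariant vectors. By Lemma~\ref{lem:HS}, an invariant vector in $\mathsf H\otimes\mathsf H$ lies in $\mathsf H_f\otimes\mathsf H$, and hence in $\mathsf H_f\otimes\mathsf H_f$. The comultiplication of $\cst(\Lambda)$, with values in the minimal tensor product, therefore maps $p$ to $p\otimes p$. Since also $\theta(p)=p$, formula \eqref{eq:semi} gives
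\[
\Delta(p\delta_1)=p\delta_0\otimes p\delta_1+p\delta_1\otimes p\delta_0.
\]
This is invariant under the flip.

Let $y\in\Pol(\GG)$ be a linear combination of characters, and write $y\delta_1=\sum_gy_g\lambda_g\delta_1$. Comparing the $\delta_1\otimes\delta_0$ components of $\Delta(y)$ and $\Delta^{\op}(y)$ gives
\[
\sum_gy_g\,\lambda_g\otimes\lambda_{\theta(g)}=\sum_gy_g\,\lambda_g\otimes\lambda_g.
\]
Thus $y_g=0$ unless $\theta(g)=g$. Consider the states $\varphi_0,\varphi_1$ on $\Cu(\GG)$ which vanish on $\cst(\Lambda)\delta_0$ and satisfy
\[
\varphi_0(\lambda_{(g,g')}\delta_1)=1,\qquad\varphi_1(\lambda_{(g,g')}\delta_1)=\delta_{g,g'}\qquad(g,g'\in\Lambda_0).
\]
They come from the trivial representation of $\Lambda$ and from the left-right representation on $\ell^2(\Lambda_0)$, respectively. By the above they agree on $\Ch(\GG)$. As $\Lambda_0$ is infinite, $\ell^2(\Lambda_0)$ has no nonzero invariant vector. Hence $\varphi_1(p\delta_1)=0$, while $\varphi_0(p\delta_1)=1$. Since $\|\varphi_0-\varphi_1\|\leq2$, the distance estimate follows.
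\end{proof}

\begin{remark}
If one allows completions on which the comultiplication is not injective, density can fail for a more superficial reason. The completion $B=\cst_{\ell^4}(\mathbb F_2)$ of \cite{BG} differs from the reduced one \cite{Okayasu}. Its comultiplication factors through the reduced \cst-algebra, because a product of two $\ell^4$-functions lies in $\ell^2$. Take $b\neq0$ in the kernel, and a function $f$ on the symmetric group $S_3$ which is not a class function. Then $b\otimes f\in B\otimes\mathrm C(S_3)$ is annihilated by the comultiplication, but is not in the closed span of the characters. Nothing of this kind can happen in a universal \cst-algebra, where $\Delta$ is injective.
\end{remark}

\subsection{Summary}

For a compact quantum group $\GG$ of Kac type, the situation in $\Cu(\GG)$ is as follows.
\begin{itemize}
\item The characters always span a dense subspace of the elements which are cocommutative for the maximal tensor product, by Proposition~\ref{prop:max}.
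\item The same holds for the minimal tensor product, which is the setting of Woronowicz's question, if $\wh\GG$ has the factorisation property. This is Theorem~\ref{thm:positive}.
\item In general it fails, even for compact matrix quantum groups, by Theorems~\ref{thm:main} and~\ref{thm:projection}. By Proposition~\ref{prop:monoidal} and Theorem~\ref{thm:sl3}, both outcomes occur within a single monoidal equivalence class.
\end{itemize}
The arguments of Section~\ref{sec:universal} use that the Haar state is a trace. In particular, we do not know whether the universal \cst-algebras of the non-coamenable free orthogonal quantum groups $O_F^+$ have dense characters outside the Kac case.

\end{document}
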